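\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\XX}{\mathbb{X}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\md}{\text{-}\mathrm{mod}}
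\newcommand{\wt}{\widetilde}
\newcommand{\Jac}[2]{\left(\frac{#1}{#2}\right)}

\title[Graded surfaces mirror to nodal curves]{The graded surfaces mirror to nodal orders and to nodal stacky curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lekili and Polishchuk identified the derived categories of certain nodal stacky curves, and of their Auslander orders, with partially wrapped Fukaya categories of surfaces carrying particular stops and line fields. We determine the full range of such equivalences. A graded surface with arbitrary stops is mirror to a noncommutative nodal curve if and only if its boundary winding numbers are nonpositive, with one family of exceptions in genus one. We list the cases in which the mirror can be a sheaf of orders and, for surfaces without stops, those in which it can be a proper Deligne--Mumford stack. The last answer is arithmetic, because the Arf invariant of the mirror of a stacky node is a Jacobi symbol.
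\end{abstract}

\maketitle

\section*{Introduction}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with boundary components $\partial_1,\dots,\partial_b$, where $b\ge1$. A finite set of stops $\Lambda\subset\partial\Sigma$ and a line field $\eta$ make it a \emph{graded surface}. Haiden, Katzarkov and Kontsevich \cite{HKK} attach to it the partially wrapped Fukaya category
\[ \WW=\WW(\Sigma,\Lambda;\eta). \]
We exclude the disc with fewer than two stops, for which $\WW=0$.

This category depends on $\eta$ through the following invariants \cite{LP2}. First, there are the boundary winding numbers $w_i=w(\partial_i)$, normalized so that $\sum w_i=2\chi(\Sigma)$. Next, $\eta$ may or may not be \emph{orientable}, that is, spanned by a vector field. If it is orientable and all $w_i\equiv2\bmod4$, there is an invariant $\Arf(\eta)\in\Z/2$. Finally, in genus one there is the number
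\[ \wt A(\eta)=\gcd\big(w(\alpha),w(\beta),w_1+2,\dots,w_b+2\big), \]
where $\alpha,\beta$ are simple closed curves meeting once.

Lekili and Polishchuk \cite[Thms.\ A, B]{LP} start from a chain or ring $\CC$ of stacky projective lines. They construct graded surfaces whose Fukaya categories are $D^b(\Coh\CC)$ and the derived category of the Auslander order of $\CC$. Every genus occurs, but $\CC$ dictates the line field and the stops. The line field is always orientable, and for the Auslander order each component with $w_i<0$ carries exactly $-w_i$ stops. In this paper we start instead from an arbitrary graded surface and decide whether it has a mirror.

By a \emph{noncommutative space} we mean an object glued from coherent algebras by Morita equivalences in the \'etale topology (see Section \ref{nc-sec}). Coherent sheaves of algebras and separated Deligne--Mumford stacks are examples. Such a space is \emph{pure} if its local algebras have no nonzero submodules of finite length, as is the case for orders over varieties of positive dimension. It is a \emph{nodal curve} if it is locally given by the nodal orders of Section \ref{nodal-sec}.

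\medskip
\noindent
{\bf Theorem A.} {\it For a graded surface $(\Sigma,\Lambda;\eta)$ the following are equivalent:
\begin{itemize}
\item[(a)] $\WW\simeq D^b(\Coh\XX)$ for a noncommutative nodal curve $\XX$;
\item[(b)] $\WW\simeq D^b(\Coh\XX)$ for a pure noncommutative space $\XX$ of any dimension;
\item[(c)] $w_i\le0$ for all $i$, and if $g=1$ and all $w_i=-2$ then $\wt A(\eta)=0$.
\end{itemize}
When $\Lambda=\emptyset$, the word ``pure'' can be dropped from \textup{(b)}.}
\medskip

Condition (c) places no restriction on the stops. Theorem \ref{order-thm} lists exactly when $\XX$ can be given by a single sheaf of orders. For $g\ge3$ there is only one further obstruction, and it concerns orientable line fields.

Commutative mirrors are much more restricted.

\medskip
\noindent
{\bf Theorem B.} {\it \textup{(i)} Suppose $\WW\simeq D^b(\Coh\CC)$ for a proper Deligne--Mumford stack $\CC$ of positive dimension. Then $\CC$ is a nodal chain or ring of stacky projective lines with abelian stabilizers.

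\textup{(ii)} Let $\Lambda=\emptyset$. Then $\WW\simeq D^b(\Coh\CC)$ for some proper Deligne--Mumford stack $\CC$ if and only if $\eta$ is orientable, $w_i=-2d_i$ with all $d_i\ge1$, and neither of the following holds:
\begin{itemize}
\item $g=1$ and $\wt A(\eta)\ne0$;
\item $g\ge2$, the $d_i$ are odd and pairwise coprime, each $d_i$ is a square or three times a square, and $\Arf(\eta)=0$.
\end{itemize}
Such an equivalence identifies $\Perf(\CC)$ with the subcategory of direct sums of closed curves with local systems.}
\medskip

For example, the once-punctured surface of genus $g\ge2$ has three line fields up to homotopy and diffeomorphism. All three have noncommutative mirrors. The non-orientable one is never mirror to a proper stack, and the one with $\Arf=1$ always is. The one with $\Arf=0$ is mirror to a proper stack unless $2g-1$ is a square or three times a square, that is, unless $g=2,5,13,14,25,38,41,\dots$

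The closest earlier extensions of \cite{LP} also go from curves to surfaces. Habermann \cite{Ha} allows cyclic generic stabilizers, and points out that it is not clear how to go back from a gentle algebra to a curve. Burban and Drozd \cite{BD} construct tilting objects for Auslander orders over tame noncommutative nodal curves. Together with \cite{LP2}, this gives surface mirrors for the Auslander orders of gentle type, and we use their theorem below. That the mirror of the underlying nodal curve is obtained by removing stops is recorded as an expectation by Opper \cite{Op}. Rho \cite{Rho} gives an abstract tensor-triangular criterion for a Fukaya category to be the perfect derived category of a scheme. These works do not determine which graded surfaces occur.

We prove both theorems by showing that, under any equivalence $D^b(\Coh\XX)\simeq\WW$, the simple objects cut $\Sigma$ into flat cylinders and discs around the stops. The idea that vanishing of negative extensions forces curves to be embedded and disjoint comes from the study of stability conditions \cite{HKK,Ta}. Our cylinder diagrams are a variant of the separatrix diagrams of Kontsevich and Zorich \cite{KZ}. Two questions about surfaces with stops are left aside. We do not classify non-pure mirrors, such as finite-dimensional algebras, and for stacks we prove only Theorem B(i), without a numerical list.

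Sections \ref{B-sec} and \ref{A-sec} prepare the B-side and the A-side. Section \ref{simple-sec} studies simple objects. Theorem A is proved in Section \ref{loc-sec} and Theorem B in Section \ref{comm-sec}. The ground field is $\C$, and equivalences are $\C$-linear and exact.

\section{Modules over nodal orders}\label{B-sec}

\subsection{Noncommutative spaces}\label{nc-sec}

A \emph{noncommutative space} $\XX$ consists of a separated algebraic space $X$ of finite type and an $\OO_X$-linear stack of abelian categories on its small \'etale site, locally equivalent to the stack of coherent modules over a coherent algebra. The global sections form the category $\Coh\XX$. For a separated Deligne--Mumford stack of finite type, $X$ is the coarse space and the local algebras are skew group algebras.

At a closed point $x$ there is a completed local algebra $\hat A_x$, defined up to Morita equivalence. We call $\XX$ \emph{pure} if no $\hat A_x$ has a nonzero submodule of finite length.

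Let $E,F\in D^b(\Coh\XX)$. Then $R\Hom(E,F)=R\Gamma(X,R\underline{\Hom}(E,F))$, where $R\underline{\Hom}$ is computed on charts, has coherent cohomology and commutes with completion. We use the following standard facts.
\begin{itemize}
\item[(B1)] The objects $M$ of finite length supported at $x$ are the $\hat A_x$-modules of finite length, and $\Hom^j(E,M)=\Ext^j_{\hat A_x}(\hat E_x,M)$.
\item[(B2)] If $\Hom^*(E,S)=0$ for all but finitely many simple $S$, then the cohomology of $E$ has finite length, by Nakayama's lemma.
\item[(B3)] $\Hom^j(E,F)=0$ for $j\ll0$. If $\Hom^*(E,S)$ is finite-dimensional for every simple $S$, then $E$ is locally perfect, so $\Hom^j(E,F)=0$ also for $j\gg0$.
\item[(B4)] For simple $S,S'$ and $j\ge1$, each class in $\Ext^j(S,S')$ is killed by an embedding of $S'$ into an object of finite length. Indeed, the injective hull of $S'$ over $\hat A_x$ is a union of modules of finite length.
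\item[(B5)] For each $x$ there is $E\in\Coh\XX$ such that $\hat E_x$ surjects onto $\hat A_x$. One takes a large coherent subobject of the push-forward of the algebra from an affine chart.
\end{itemize}

\subsection{Nodal orders}\label{nodal-sec}

We recall the orders of gentle type from \cite{BD}. Let $Y$ be a smooth projective curve, possibly disconnected, and $\cH$ a hereditary order with centre $\OO_Y$. For $y\in Y$, the indecomposable projective $\hat\cH_y$-modules $L_h$ are uniserial. We call the indices $h$ the \emph{sides} at $y$. There is a cyclic permutation $\sigma$ of the sides at $y$ such that $\rad L_h\simeq L_{\sigma h}$.

Choose a finite set $Z\subset Y$ containing all points with more than one side. Let $\cJ\subset\cH$ be the ideal which is the radical at $Z$ and the unit ideal elsewhere. Then $\cH/\cJ$ is a product of matrix algebras, one for each side at $Z$. Let $\iota$ be an involution of these sides which pairs factors of equal size, and extend it by the identity to all other sides. The \emph{nodal order} $\cA\subset\cH$ consists of the sections whose components in paired factors agree. It is a sheaf on the curve $X$ obtained from $Y$ by identifying the points that carry paired sides.

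A noncommutative space is a \emph{nodal curve} if $X$ is a curve and each $\hat A_x$ is Morita equivalent to a completion of a nodal order. Nodal curves are pure.

\begin{lem}\label{uniserial-lem}
The simple $\cA$-modules correspond to the orbits of $\iota$. The number $\sum_{S'}\dim\Ext^1(S,S')$, with $S'$ running over simple modules, is the size of the orbit of $S$. The finitely generated uniserial modules of infinite length over the completions of $\cA$ are the $L_h$, and these are pairwise non-isomorphic.
\end{lem}

\begin{proof}
The completions of $\cA$ and $\cH$ have the same radical. This gives the simple modules, and shows that the projective cover of $S$ has radical $\bigoplus L_{\sigma h}$, summed over the orbit of $S$. It also shows that $L_h$ has the same submodules over both algebras.

A finitely generated uniserial module of infinite length is torsion-free and generically simple. So it embeds into some $L_h$, and hence is one of them. Finally, an $\cA$-linear isomorphism between such modules is $\cH$-linear, since $\cA$ and $\cH$ agree generically.
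\end{proof}

We call $\cA$ \emph{toric} if every component of $Y$ is a $\P^1$ meeting $Z$ in two points. The following is the gentle case of the main theorem of \cite{BD}.

\begin{thm}[Burban--Drozd]\label{BD-thm}
Let $\cA$ be toric and let $\cB$ be its Auslander order. Then $D^b(\cB\md)$ is equivalent to the derived category of a finite-dimensional gentle algebra of finite global dimension.
\end{thm}

Here $\cB$ is the endomorphism order of $\cA\oplus\cH$. Its local algebras are obtained from those of $\cA$ by inserting a new unpaired side next to each paired side. The category $\cA\md$ is the Serre quotient of $\cB\md$ by the simple modules of the new sides.

\subsection{Nodal stacky curves}\label{stacky-sec}

Let $\CC$ be a proper Deligne--Mumford curve whose singular points are nodes, with stabilizers preserving the branches. Let $\wt\CC$ be its normalization and $\wt C$ the coarse curve of $\wt\CC$.

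A smooth separated Deligne--Mumford stack over $\C$ with quasi-projective coarse space has a finite flat cover by a scheme \cite[Thm.\ 4.4]{Kr}, \cite{KV}. Pushing forward the structure sheaf and taking multiples on the components, we get a vector bundle $V$ of constant rank on $\wt\CC$ whose fibres are multiples of the regular representations. Identifying the two fibres over each node, we descend $V$ to $\CC$, where it is a local projective generator.

The push-forward of $\underline{\operatorname{End}}(V)^{op}$ from $\wt\CC$ to $\wt C$ is a hereditary order $\cH$, whose completions are Morita equivalent to skew group algebras $\C[[t]]\rtimes G$. Its push-forward from $\CC$ is the suborder $\cA$ of sections agreeing on the identified fibres. Thus $\Coh\CC\simeq\cA\md$ for a nodal order $\cA$, with the following description.

The centre of $\cH$ defines a finite map $Y\to\wt C$, which is \'etale wherever the stabilizer $G$ acts trivially on $t$. We call the components of $Y$ \emph{sheets}. The sides over a point of $\wt C$ are given by the modules $\C[[t]]\otimes\rho$, for irreducible representations $\rho$ of $G$. The permutation $\sigma$ tensors $\rho$ with the character of $t$. At a node, $\iota$ pairs the two sides having the same $\rho$.

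\section{Surfaces glued from cylinders}\label{A-sec}

\subsection{Fukaya categories and line fields}

An \emph{arc system} $\Gamma$ is a set of disjoint, pairwise non-isotopic, nontrivial embedded graded arcs. It is finite, and it cuts $\Sigma$ into \emph{regions}. A \emph{polygon} is a region which is a disc without stops. A \emph{chord} is a nonconstant path of the boundary flow in $\partial\Sigma\setminus\Lambda$ between ends of arcs. A \emph{corner} is a chord that does not pass through an end of an arc of $\Gamma$. The \emph{linking arc} of a stop is a small arc around it.

We use the following properties of $\WW$.
\begin{itemize}
\item[(A1)] Every object is a direct sum of indecomposables. These correspond to isotopy classes of graded immersed arcs, and of graded closed curves with indecomposable local systems \cite[Thm.\ 4.3]{HKK}.
\item[(A2)] If $\Gamma$ has no polygons, its endomorphism algebra is formal. It has a basis of identities and chords, and the product is concatenation. If all regions are discs with at most one stop, then $\Gamma$ generates $\WW$ as a triangulated category. A boundary circle of a region with no stops and with corners of degrees $\theta_1,\dots,\theta_n$, $n\ge1$, has winding number $\sum(1-\theta_j)$. A chord going once around $\partial_i$ has degree $-w_i$. See \cite[Sec.\ 3]{HKK} and \cite[Sec.\ 2]{LP2}.
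\item[(A3)] For arcs in minimal position, the morphisms have a basis consisting of identities, chords and interior crossings. Each crossing gives two morphisms, in opposite directions, whose degrees add up to $1$. See \cite[Sec.\ 3]{OPS}. For any $\Lambda$ one can check this on the universal cover, where the morphism space splits into summands each computed in a disc.
\item[(A4)] If $S$ is a closed curve, then $\Hom^*(E,S)$ is finite-dimensional and Poincar\'e dual to $\Hom^{1-*}(S,E)$. It vanishes when $E$ is a linking arc.
\item[(A5)] Removing a stop amounts to taking the Verdier quotient by its linking arc. A region of an arc system, with its bounding arcs regarded as linking arcs, has a Fukaya category which maps to $\WW$, taking curves to their images \cite[Secs.\ 3.5, 3.6]{HKK}.
\end{itemize}
By (A2), the category $\WW$ is indecomposable and $K_0(\WW)$ is finitely generated.

We also need the classification of graded surfaces \cite[Cor.\ 1.2.6]{LP2}. A graded surface is determined up to isomorphism by the pairs $(w_i,|\Lambda\cap\partial_i|)$, together with $\wt A(\eta)$ if $g=1$, and with the orientability of $\eta$ and $\Arf(\eta)$, when defined, if $g\ge2$.

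\subsection{Cylinder diagrams}

A \emph{diagram} $D$ consists of finitely many \emph{cylinders}, each with two \emph{ends}. An end is a finite, possibly empty, set of \emph{sides} with a cyclic permutation $\sigma$. In addition we are given an involution $\iota$ of the set of all sides. Its fixed points are the \emph{free sides}, and its other orbits are the \emph{edges}.

The graded surface $\Sigma_D$ is built as follows. Realize each cylinder as $S^1\times[0,1]$ with the horizontal line field. Divide each boundary circle into segments labelled by the sides of that end in their cyclic order, and remove a small half-disc around each division point. Glue the two sides of each edge, reversing boundary orientations, and put one stop on each free side.

An empty end gives a boundary component with $w=0$ and no stops. The other boundary components correspond to the cycles of $\sigma\iota$. A cycle containing $m$ free sides and $k$ other sides has $m$ stops and winding number $-k$. So inserting or deleting free sides changes only the stops, and every distribution of stops can be obtained in this way.

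The edges form a ribbon graph, possibly disconnected. Its vertices are the components $\partial_i$ with $w_i<0$, of valence $-w_i$, and its faces are the ends that contain sides of edges. The line field is orientable exactly when one end of each cylinder can be called its \emph{top} and the other its \emph{bottom} so that every edge has one side of each kind.

\subsection{Computation of the Arf invariant}

In this subsection $D$ is an orientable diagram, possibly disconnected, with all $w_i\equiv2\bmod4$ and no free sides. Johnson's quadratic form on $H_1(\Sigma_D;\Z/2)$ is
\[ q(x)=\sum_\gamma\big(\tfrac12w(\gamma)+1\big), \]
where $\gamma$ runs over the components of an embedded representative of $x$ \cite{Jo,LP2}. It satisfies $q(x+y)=q(x)+q(y)+x\cdot y$ and vanishes on boundary classes. The sum $\sum_x(-1)^{q(x)}$ is nonzero, and its sign is $\epsilon(D)=(-1)^{\Arf}$. This sign is multiplicative under disjoint union.

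The core $c$ of a cylinder has $q(c)=1$. Hence the terms with $x\cdot c=0$ cancel under $x\mapsto x+c$.

\begin{lem}\label{exchange-lem}
Exchanging the top ends of two cylinders changes the sign of $\epsilon(D)$.
\end{lem}

\begin{proof}
The two surfaces are obtained from each other by cutting along the cores $a,b$ and regluing crosswise. On either surface, only the classes meeting both cores oddly contribute to the sum. Mark points $a_\pm,b_\pm$ on the four new circles of the cut surface, compatibly with both gluings. The relative classes with boundary $a_++a_-+b_++b_-$ form an affine space, which maps affinely onto the contributing classes of each surface. So it suffices to show that the two images of a relative class have different values of $q$.

Represent the class by closed curves and two arcs, all disjoint, and vertical near the marked points. Suppose each arc joins a plus point to a minus point. Then regluing changes the number of components by one and preserves the total winding number.

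Otherwise the arcs join $a_+$ to $b_+$ and $a_-$ to $b_-$. They form one closed curve in both surfaces, and regluing reverses the direction in which one arc is traversed. That arc has odd winding number, since it points up at one end and down at the other. So $\frac12w$ changes by an odd number.
\end{proof}

Let $d$ be odd, and suppose that $u$, $v$ and $u-v$ are units in $\Z/d$. Let $D(d;u,v)$ be the diagram with one cylinder and edge set $\Z/d$, in which the edges read $0,u,2u,\dots$ along the top and $0,v,2v,\dots$ along the bottom, both from left to right. Its surface has one boundary component, with $w=-2d$.

\begin{lem}\label{Jacobi-lem}
In terms of the Jacobi symbol, $\epsilon(D(d;u,v))=-\Jac{2uv}{d}$.
\end{lem}

\begin{proof}
For each $I\subset\Z/d$ there are two classes that meet precisely the edges of $I$ oddly, and they differ by the core. They cancel if $|I|$ is even, and have equal $q$ if $|I|$ is odd. One of them is represented by disjoint upward segments joining the $j$-th element of $I$ on the bottom to the $j$-th element of $I$ on the top. These segments define a permutation $\pi_I$ of $I$. The components of the resulting curve are the cycles of $\pi_I$, and each has winding number zero. Therefore
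\[ \sum_x(-1)^{q(x)}=-2\sum_{|I|\text{ odd}}\operatorname{sgn}(\pi_I)=-2\langle\psi_u,\psi_v\rangle. \]
Here $\psi_u\in\bigwedge\mathbb R^{\Z/d}$ is the sum, over odd subsets $I$, of the wedge products of the basis vectors $e_i$, $i\in I$, taken in the order $0,u,2u,\dots$ The scalar product is the standard one.

A skew matrix of even size with all entries above the diagonal equal to $1$ has Pfaffian $1$. It follows that
\[ \psi_u=e\wedge\exp(\omega_u),\qquad e=\sum_ie_i,\qquad \omega_u=\sum_{0\le i<j<d}e_{iu}\wedge e_{ju}. \]
In this formula we may replace $\omega_u$ by its projection to $\bigwedge^2(e^\perp)$. For $\zeta^d=1$, $\zeta\ne1$, we have
\[ \sum_{j>i}\zeta^j-\sum_{j<i}\zeta^j=\frac{1+\zeta}{1-\zeta}\,\zeta^i-\frac2{1-\zeta}. \]
Thus the projection is diagonal for the decomposition of $e^\perp$ into the real planes belonging to the characters $\pm a$, where $1\le a\le(d-1)/2$. On the $a$-th plane it is $\cot(\pi au/d)$ times a unit bivector independent of $u$. Hence
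\[ \langle\psi_u,\psi_v\rangle=d\prod_a\Big(1+\cot\frac{\pi au}d\cot\frac{\pi av}d\Big). \]

Put $s(m)=\prod_a\sin(2\pi am/d)$. For a unit $m$, Gauss's lemma for the Jacobi symbol says that $s(m)$ has sign $\Jac md$. Choose even representatives $u=2u'$ and $v=2v'$. Then the product above equals
\[ \frac{s(2u'-2v')}{2^{(d-1)/2}\,s(u'-v')\,s(u')\,s(v')}, \]
whose sign is $\Jac{2u'v'}d=\Jac{2uv}d$.
\end{proof}

\subsection{Existence of diagrams}

\begin{prop}\label{exist-prop}
A graded surface is isomorphic to some $\Sigma_D$ if and only if it satisfies condition \textup{(c)} of Theorem A.
\end{prop}

\begin{proof}
On $\Sigma_D$ all $w_i\le0$. If all $w_i=-2$, the foliation extends to a foliation of the closed torus by circles, so $\wt A=0$.

For the converse we may ignore the stops. Let $z$ be the number of vanishing $w_i$, and let $k_1\le\dots\le k_n$ be the positive numbers among the $-w_i$. Then $\sum(k_i-2)=4g-4+2z$. If $n=0$ the surface is a single cylinder, so let $n\ge1$.

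Suppose that $\sum(k_i-2)=4\gamma-4+2f$ with $\gamma\ge0$ and $f\ge1$. We claim that there is a connected ribbon graph of genus $\gamma$ with $f$ faces and valences $k_i$, and that moreover:
\begin{itemize}
\item if $\gamma\ge1$, it can be chosen to have an edge with the same face on both sides;
\item if $f\ge2$ and all $k_i$ are even, it can be chosen with faces coloured top and bottom, with any prescribed positive number of each, so that every edge separates the two colours.
\end{itemize}

Start with one vertex and $N$ loops, attached in the cyclic order $1,\dots,N,1,\dots,N$. For $N=2\gamma$ there is one face. For $N=2\gamma+1$ there are two faces, and they are properly coloured. Add small loops in corners until there are $f$ faces. The vertex now has valence $2+\sum(k_i-2)$.

By inserting an edge we can split a vertex of valence $K$ into vertices of any positive valences $k',k''$ with $k'+k''=K+2$. This preserves the genus and the faces. If $k'$ and $k''$ are even, it also preserves a proper colouring. Splitting off $k_1,\dots,k_{n-1}$ in turn proves the claim.

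To turn such a graph into a diagram, join some pairs of faces by cylinders, and attach to each remaining face a cylinder whose other end is empty. Faces of a coloured graph are always joined to faces of the opposite colour. We use the first kind of graph when $\eta$ is non-orientable and $\gamma\ge1$, and the second kind when $\eta$ is orientable.

Let $z\ge1$. Then the Arf invariant is undefined, and in genus one $\wt A$ is $2$ or $1$ according as $\eta$ is orientable or not. If $z=1$ and $\eta$ is orientable, then $g\ge1$. In this case take $(\gamma,f)=(g-1,3)$ and join one pair of faces. In the other cases take $(\gamma,f)=(g,z)$.

Let $z=0$. If $g=0$, at least four of the $k_i$ equal $1$. Take two plane trees, one with valences $(1,1)$ and one with the remaining valences, and join their faces. If $g\ge1$, take $(\gamma,f)=(g-1,2)$ and join the two faces. In genus one this gives the correct $\wt A$, which is $0$ if all $k_i=2$, and is $1$ otherwise because then some $k_i=1$.

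It remains to realize both Arf invariants when $g\ge2$. Take $(\gamma,f)=(g-2,4)$ with two faces of each colour. By Lemma \ref{exchange-lem}, the two ways of joining them give both values.
\end{proof}

\section{Simple objects}\label{simple-sec}

Throughout this section we fix a noncommutative space $\XX$ and an equivalence $D^b(\Coh\XX)\simeq\WW$. By (A1), each simple object of $\Coh\XX$ is an arc or a closed curve. Let $\Gamma$ be the set of simple objects that are arcs.

\subsection{The arc system of simple objects}

\begin{prop}\label{arcs-prop}
\textup{(i)} A simple object $S\notin\Gamma$ has $\Hom^*(S,S)=\C\oplus\C[-1]$ and is orthogonal to all other simple objects.

\noindent
\textup{(ii)} $\Gamma$ is an arc system without polygons, and all its corners have degree $1$.

\noindent
\textup{(iii)} Let $Q$ be the quiver whose vertices are the arcs of $\Gamma$ and whose arrows are the corners. Declare a product of two arrows to be zero when the corresponding chords concatenate. The objects of finite length with composition factors in $\Gamma$ form the category of nilpotent finite-dimensional representations of $Q$ with these relations.
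\end{prop}

\begin{proof}
The only morphisms of degree $\le0$ between simple objects are multiples of identities. With (A4) this gives (i). By (A3), a crossing gives a further morphism of degree $\le0$, so $\Gamma$ is an arc system. All its chords have positive degree. A polygon has winding number $2=\sum(1-\theta_j)$, so there are no polygons.

By (A2), an object $M$ of finite length with composition factors in $\Gamma$ is a twisted complex of unshifted objects of $\Gamma$. The entries of its differential $\delta$ are combinations of chords of degree $1$.

Suppose a corner $a\in\Ext^j(S,S')$ has degree $j\ge2$. By (B4) and (i), it is killed by an embedding $S'\to M$ into such an object. We may build $M$ so that this embedding is the inclusion of the last term. Then $a=\pm\delta f$ for some $f$ of degree $j-1\ge1$. This expresses $a$ as a combination of products of two chords, which is impossible for a corner. So (ii) holds.

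Now $\delta$ is a nilpotent representation of $Q$, and $\delta^2=0$ is the stated set of relations. Closed morphisms of degree $0$ are morphisms of representations, and there are no morphisms of degree $-1$. This proves (iii).
\end{proof}

The modules of finite length determine $\hat A_x$ up to Morita equivalence. So each block of $\hat A_x$ is Morita equivalent to $\C[[t]]$ or to the completed path algebra of a component of $Q$ modulo the relations. A path in $Q$ is nonzero exactly when it runs through consecutive corners of a region. In particular:
\begin{equation}\label{rad-eq}
\parbox{0.85\textwidth}{The radical of the projective cover of $S\in\Gamma$ is a direct sum of at most two uniserial modules, one for each corner starting at $S$. Such a summand has finite length if and only if the boundary circle of the region containing that corner has a stop.}
\end{equation}

\begin{prop}\label{regions-prop}
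Every region of $\Gamma$ is either a disc with exactly one stop, or an annulus without stops whose core has winding number zero.
\end{prop}

\begin{proof}
Let $E$ be the linking arc of a stop. By (A4), (B2) and Proposition \ref{arcs-prop}(i), it lies in the triangulated subcategory generated by $\Gamma$. Suppose $E$ is not isotopic to an arc of $\Gamma$ and that $\Gamma\cup\{E\}$ has no polygons. Then the endomorphism algebra of this system is formal, and its one-dimensional module at $E$ defines a cohomological functor that vanishes on $\Gamma$ but not on $E$. This is a contradiction. So $E$ is isotopic to an arc of $\Gamma$ or bounds a polygon together with arcs of $\Gamma$. In both cases the region of the stop is a disc containing no other stop.

Let $\partial_i$ have no stops. An embedded arc ending on it has endomorphisms of degree $-Nw_i$ for all $N\ge0$. Hence $w_i\le0$ by (B3).

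Suppose $w_i<0$. Choose a nontrivial embedded arc $E$ from $\partial_i$ to a component with stops, or, if $\Lambda=\emptyset$, from $\partial_i$ to itself. The latter is possible because then $\chi(\Sigma)<0$. The endomorphisms of $E$ have unbounded degrees, so by (B3) there is a simple $S$ with $\Hom^*(E,S)$ infinite-dimensional. By (A3) and (A4), $S$ is an arc ending on $\partial_i$.

Thus a boundary circle of a region without stops either is a component $\partial_i$ with $w_i=0$, or consists of arcs and corners of degree $1$. In both cases its winding number is zero. By the Poincar\'e--Hopf formula the region is an annulus.
\end{proof}

\subsection{The diagram of an equivalence}

Assume now that $\XX$ is pure or that $\Lambda=\emptyset$. By \eqref{rad-eq}, no disc region has a corner, so each one is cut off by a linking arc. No arc has discs on both sides, since it would be a simple projective module. Hence the annuli and their bounding arcs form a diagram $D$. Its free sides are the linking arcs, and $\sigma$ follows the corners.

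For a side $h$ in an end $e$, let $M_h^\ell$ be the uniserial object of length $\ell$ given by the consecutive sides $h,\sigma h,\dots,\sigma^{\ell-1}h$. On the surface it is the arc obtained by concatenating these sides. We say that $E$ \emph{grows along $e$ in degree $j$} if $\dim\Hom^j(E,M_h^\ell)$ is unbounded in $\ell$. The spaces $\Hom^j(E,S)$ are finite-dimensional for simple $S$. So the condition does not depend on $h\in e$, and we may restrict $\ell$ to the multiples of any fixed number.

\begin{prop}\label{diagram-prop}
The graded surface $(\Sigma,\Lambda;\eta)$ is isomorphic to $\Sigma_D$. If both ends of a cylinder are nonempty, an object grows along them in the same degrees.
\end{prop}

\begin{proof}
Use the gradings of the arcs to make $\eta$ tangent to $\Gamma$. Since corners have degree $1$, we can then make $\eta$ horizontal near all nonempty ends. The only remaining invariant is an integer $n$ for each cylinder $c$ with two nonempty ends $e,e'$, namely the rotation of $\eta$ from one end to the other. We must show that $n=0$.

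Let $r=|e|$ and $r'=|e'|$. The Fukaya category of the region $c$ is the derived category of the projective line with two stacky points of orders $r,r'$ (see \cite[Secs.\ 1.2, 2.1]{LP}). The simple sheaves at these two points are the linking arcs, graded as leaves of the horizontal foliation. The functor (A5) therefore sends them, after an overall shift, to the arcs of $e$ and to the arcs of $e'$ shifted by $n$. (We fix the sign of $n$ in this way.)

Let $\OO(N)$ be the pull-back from the coarse line. It has a section vanishing only at the first stacky point, and one vanishing only at the second. These give triangles in $\WW$:
\begin{equation}\label{triangles-eq}
T\to T_N\to M_h^{Nr},\qquad T\to T_N\to M_{h'}^{Nr'}[n].
\end{equation}
Here $h\in e$ and $h'\in e'$, and $T$ is an arc crossing $c$. The ends of $T$ lie on corners, so each lies on a component that has stops or has $w_i<0$. By (A3) and (A4), all the spaces $\Hom^j(E,T)$ are finite-dimensional. Hence $E$ grows along $e$ in degree $j$ if and only if it grows along $e'$ in degree $j+n$.

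Choose $E\in\Coh\XX$ as in (B5) for the supports of both $e$ and $e'$. It grows along both ends in degree $0$, and in no negative degree. So $n=0$.
\end{proof}

\begin{prop}\label{match-prop}
Suppose $\Coh\XX=\cA\md$ for a nodal order $\cA$. Then the sides of $D$ are the sides of $\cA$ whose simple modules lie in $\Gamma$, compatibly with $\sigma$ and $\iota$. In particular, the nonempty ends of $D$ are points of $Y$. Two of them belong to the same cylinder if and only if they lie on the same component of $Y$.
\end{prop}

\begin{proof}
By Lemma \ref{uniserial-lem}, the module $L=\varprojlim_\ell M_h^\ell$ belongs to a unique side of $\cA$. This assignment commutes with $\sigma$ and preserves the underlying simple module $S$. It is injective, because the two sides of an arc begin with different corners. It is surjective, because in both senses the number of sides of $S$ is $\sum_{S'}\dim\Ext^1(S,S')$.

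Let $t\in\hat\OO_{X,x}$ be a non-zero-divisor in the maximal ideal. The modules $L/t^NL$ are among the $M_h^\ell$. The dimension of $\Hom^j(E,L/t^NL)$ is unbounded exactly when the finitely generated $\C[[t]]$-module $\Ext^j(\hat E_x,L)$ is not torsion. The algebra $\hat\cA_x[t^{-1}]$ is semisimple. Hence $E$ grows along $e$ in some degree if and only if it is nonzero at the generic point of the component of $Y$ containing $e$.

So two ends lie on the same component exactly when the same objects grow along them. For the two ends of a cylinder this holds by Proposition \ref{diagram-prop}.

For the converse, choose an arc $T_c$ crossing each cylinder $c$. If $e$ is not an end of $c$, the arcs $M_h^\ell$, $h\in e$, do not cross $T_c$, and there are at most four chords of each degree from $T_c$ to $M_h^\ell$. So $T_c$ does not grow along $e$. The objects of $\Gamma$ have finite length, so they do not grow along any end. By (A2), $\Gamma$ and the arcs $T_c$ generate $\WW$. Since some object grows along $e$, it follows that $T_c$ grows along $e$ precisely when $e$ is an end of $c$.
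\end{proof}

\section{Localization}\label{loc-sec}

\subsection{Proof of Theorem A}

We will use that the bounded derived category of a Serre quotient is the corresponding Verdier quotient \cite{Mi}.

\begin{lem}\label{toric-lem}
If $\cA$ is a toric nodal order on a connected curve, then $D^b(\cA\md)$ is the Fukaya category of a graded surface.
\end{lem}

\begin{proof}
The perfect derived category of a connected homologically smooth gentle algebra is the Fukaya category of a graded surface \cite[Thm.\ 3.2.2]{LP2}. By Theorem \ref{BD-thm}, Section \ref{simple-sec} therefore applies to the Auslander order $\cB$.

Each simple module killed in $\cA\md$ has exactly one outgoing extension, and it goes to a different simple module. So it is an arc with a free side, that is, a linking arc. Now apply (A5).
\end{proof}

We call a diagram \emph{balanced} if there are positive weights $n_h=n_{\iota h}$ on the sides such that the two ends of each cylinder have the same total weight whenever both are nonempty. The weights can then be taken to be integers.

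\begin{prop}\label{mirror-prop}
For every connected diagram $D$ there is a noncommutative nodal curve $\XX$ with $D^b(\Coh\XX)\simeq\WW(\Sigma_D)$. If $D$ is balanced, $\XX$ can be given by a sheaf of orders on a curve. Conversely, if $\XX$ in Proposition \ref{diagram-prop} is given by a sheaf of algebras, its diagram is balanced.
\end{prop}

\begin{proof}
Insert two free sides into every end. The resulting diagram $D^+$ is balanced, and we choose integer weights for it. For each cylinder take a copy of $\P^1$, with the hereditary order of endomorphisms of a trivial bundle that preserve flags at $0$ and $\infty$. The graded pieces of these flags have as dimensions the weights in the two ends. The involution $\iota$ then defines a toric nodal order $\cA$.

By Lemma \ref{toric-lem}, $D^b(\cA\md)$ is a Fukaya category. The simple modules at the points $0,\infty$ are arcs, by Proposition \ref{arcs-prop}(i). A cylinder has only two ends, so Proposition \ref{match-prop} shows that there are no other arcs and that the diagram is $D^+$. Hence $D^b(\cA\md)\simeq\WW(\Sigma_{D^+})$.

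Let $\mathcal T$ be the Serre subcategory generated by the simple modules of the inserted sides. By (A5),
\[ D^b(\cA\md/\mathcal T)\simeq\WW(\Sigma_D). \]
Delete from the curve the points corresponding to empty ends of $D$. Then $\cA\md/\mathcal T$ is equivalent to the category of modules on the remaining curve that have no nonzero submodule or quotient in $\mathcal T$. This condition is \'etale local, so these modules form a stack. Idempotents lift \'etale locally, and the stack is locally that of $p\cA p$-modules, where the idempotent $p$ selects the sides of $D$. Thus it is a nodal curve $\XX$.

Now let $D$ be balanced, and give the inserted sides weight zero. On each $\P^1$ choose a nonzero locally projective $\cH$-module whose top, at each undeleted point among $0,\infty$, contains the side $h$ with multiplicity $n_h$. Since the totals agree, a sum of generically simple modules will do. Glue the tops along $\iota$ to get a locally projective $\cA$-module $P$. Then $\underline{\Hom}(P,-)$ identifies $\Coh\XX$ with the category of modules over the order $\underline{\operatorname{End}}(P)^{op}$.

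For the converse, let $\cA$ be the sheaf of algebras and give each side the dimension of its simple module as weight. Apply the Euler characteristic of $\Hom^*(\cA,-)$ to \eqref{triangles-eq} with $N=1$ and $n=0$. This is legitimate because $\Hom^*(\cA,T)$ is finite-dimensional. We get $\dim M_h^r=\dim M_{h'}^{r'}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Clearly (a) implies (b). If $\XX$ is pure or $\Lambda=\emptyset$, an equivalence $\WW\simeq D^b(\Coh\XX)$ gives (c), by Propositions \ref{diagram-prop} and \ref{exist-prop}. Finally, (c) implies (a) by Propositions \ref{exist-prop} and \ref{mirror-prop}.
\end{proof}

\subsection{Sheaves of orders}

Let $z$ be the number of vanishing $w_i$, and let $s$ be the total number of stops on the components with $w_i<0$. Let $\kappa$ be the list of those $-w_i$ that differ from $2$.

\begin{thm}\label{order-thm}
Assume condition \textup{(c)} of Theorem A. Then $\WW$ is the derived category of coherent modules over a sheaf of orders on a curve, except in the following cases:
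\begin{enumerate}
\item $\eta$ is orientable and $z+s=1$;
\item $\kappa=(3,1)$, and all stops, if any, lie on the component with $w_i=-1$;
\item $\kappa=(6)$ or $(5,3)$, $\eta$ is non-orientable, and $\Lambda=\emptyset$;
\item $\kappa=(6)$, $\eta$ is orientable, $\Arf(\eta)=0$, and all stops, if any, lie on a single component with $w_i=-2$.
\end{enumerate}
In these cases $\WW$ is not the derived category of any pure coherent sheaf of algebras.
\end{thm}

The genus is $1$ in case (2), and $2$ in cases (3) and (4).

\begin{proof}
By Proposition \ref{mirror-prop}, we have to decide when the surface has a balanced diagram.

Suppose $\eta$ is orientable and $D$ is balanced. Give an empty end the weight of the opposite end, and sum the differences between top and bottom weights over all cylinders. The edges cancel. Apart from the case of an annulus, where $z=2$, there remain $z+s$ nonzero terms whose sum is zero. So there is no balanced diagram in case (1), which we exclude from now on.

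\smallskip
\noindent\emph{The case $z\ge1$.} Use the diagrams of Proposition \ref{exist-prop}. A cylinder having an end without edges imposes no condition. So there is nothing to check unless $\eta$ is orientable and $z=1$, in which case $s\ge1$.

In that case take the graph with one top face and two bottom faces. A vertex carrying a stop has a corner in a bottom face. Insert a free side there, and join this face to the top face. The top face contains all the edges and the chosen bottom face does not, so the free side can make up the difference. Any other free sides on these faces get small weights.

\smallskip
\noindent\emph{The case $z=0$, general part.} We use two theorems on quadratic differentials with cone angles $-\pi w_i$. By \cite{MS}, there is one which is not a square, unless $\kappa$ is empty, $(3,1)$, $(6)$ or $(5,3)$. If all $w_i$ are even, there is one which is a square. By \cite{KZ}, when the Arf invariant is defined it takes both values on such squares for $g\ge3$, and only the value $1$ for $g=2$.

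After perturbing the periods to be rational, the horizontal foliation decomposes into cylinders, and the lengths of the saddle connections are weights. So there is a balanced diagram without stops, except for the line fields appearing in (2)--(4). We show that stops can be added to it.

If $\eta$ is non-orientable, the linear map from edge weights to the differences of the two end weights of the cylinders is surjective. Indeed, a nonzero functional annihilating its image would give, by its signs, a colouring into tops and bottoms. So small weights on new free sides can be absorbed.

If $\eta$ is orientable and $s\ge2$, insert at least one free side into a top end and one into a bottom end. The weights form a positive circulation on the connected directed graph of cylinders and edges, which is therefore strongly connected. For each pair consisting of a free bottom side and a free top side, choose an upward path between them and add $1$ to the weights along it. This balances the diagram.

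\smallskip
\noindent\emph{The case $z=0$, remaining line fields.} Erasing a bivalent vertex without stops does not affect balancedness, and neither does adding one on an edge.

For $\kappa=(3,1)$, the only diagram without bivalent vertices and stops has one cylinder, with ends $(a)$ and $(a,b,b)$. For non-orientable $\kappa=(6)$, take the ends $(a)$ and $(a,b,c,b,c)$. For $\kappa=(5,3)$, split the vertex of the last diagram so as to separate the ends of the loop $a$. The new edge then occurs once in each end of the cylinder.

Each of these diagrams becomes balanced exactly when a free side is inserted into the shorter end. If we place the bivalent vertices on $a$, then every vertex except the univalent one has a corner in that end. This proves the assertions about (2), and gives a balanced diagram for the line fields in (3) when $\Lambda\ne\emptyset$. A balanced diagram without stops defines a quadratic differential, so there is none in case (3).

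Finally let $\kappa=(6)$ with $\eta$ orientable, and erase the bivalent vertices and the stops. The top ends and the bottom ends define two permutations of the three edges. They have the same number of cycles, and their ratio is a $3$-cycle. So they are inverse $3$-cycles or distinct transpositions, which gives three diagrams in all. Two of them are balanced, and hence have $\Arf=1$. By Lemma \ref{exchange-lem} the third has $\Arf=0$. Its first cylinder has bottom $(a)$ and top $(a,b)$, and its second has bottom $(b,c)$ and top $(c)$.

The edge $b$ separates this surface into two halves. Balancing requires a free bottom side in the first half and a free top side in the second. This can be arranged, and suffices, if the $6$-valent vertex has at least two stops or if two different vertices have stops: place bivalent vertices on $a$ or $c$. It is impossible if all stops lie on one bivalent vertex. Such a vertex meets both halves only if it lies on $b$, and then its corner in the first half is in a top end.
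\end{proof}

\section{Commutative mirrors}\label{comm-sec}

\subsection{Reconstruction of the stack}

Let $\CC$ be a proper Deligne--Mumford stack of positive dimension with $D^b(\Coh\CC)\simeq\WW$. It is connected, since $\WW$ is indecomposable.

\begin{lem}\label{node-lem}
$\CC$ is a curve whose singular points are nodes, and the stabilizers preserve the branches.
\end{lem}

\begin{proof}
Let $(R,\fm)$ be the complete local ring of a chart at a closed point with stabilizer $G$, and put $V=\fm/\fm^2$. The local algebra is $R\rtimes G$. By Proposition \ref{arcs-prop}, $V\otimes\rho$ has length at most $2$ for every irreducible representation $\rho$. Taking $\rho$ of maximal dimension, we get $\dim V\le2$. If $\dim V\le1$ then $R\simeq\C[[t]]$, because $\CC$ has no isolated points.

Let $\dim V=2$. Then $V\otimes\rho$ is a sum of two irreducibles of maximal dimension. By induction, every vertex of $Q$ reachable from $\rho$ has maximal dimension and two outgoing arrows. No vertex has more than two incoming arrows. So these vertices form a component of $Q$ in which every vertex has two incoming and two outgoing arrows.

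In this component, a nonzero path of positive length is determined by its length and its last arrow, and it extends to a cycle all of whose powers are nonzero. Hence the associated graded algebra of the corresponding block has no nonzero nilpotent graded ideal. The nilradical of $\gr R$ generates a nilpotent ideal, so it acts by zero on $\gr R\otimes\rho$. Thus $\gr R$ is reduced. By \eqref{rad-eq}, $\dim\fm^j/\fm^{j+1}=2$ for all $j\ge1$. Therefore $\gr R\simeq\C[x,y]/(xy)$, and $R$ is a node.

Suppose the subgroup $G_0$ preserving the branches has index two. Choose branch coordinates $x,y$ that are semi-invariant under $G_0$. Then
\[ \rad(R\rtimes G)=\fm\otimes\C[G]=\operatorname{Ind}_{G_0}^G\big(x\C[[x]]\otimes\C[G]\big) \]
has the normalization $\operatorname{Ind}_{G_0}^G\C[[x]]$ as a direct summand. This summand is indecomposable, since its endomorphism ring $\C[[x]]^{G_0}$ is local. Its top has length two, so it is not uniserial. This contradicts \eqref{rad-eq} and the Krull--Schmidt theorem.
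\end{proof}

\begin{proof}[Proof of Theorem B(i)]
By Lemma \ref{node-lem}, Section \ref{stacky-sec} applies. Let $U$ be a smooth irreducible open subset of the coarse curve. Restriction and push-forward give a surjection $K_0(\Coh\CC)\to K_0(U)$. So $\operatorname{Pic}(U)$ is finitely generated, and all components of $\wt C$ are rational.

Call a point of $\wt C$ \emph{special} if it lies over a node or if its stabilizer acts nontrivially on the tangent line. By Proposition \ref{arcs-prop}(i), the trivial representation at a special point is an arc. Over each component of $\wt C$, the sides given by trivial representations lie on a single sheet. By Proposition \ref{match-prop}, each component therefore has at most two special points. So $\CC$ is a chain or a ring.

Enlarge the set of special points so that there are two on each component. A sheet is a connected cover of $\P^1$ unramified outside these two points, so it has exactly one point over each of them. A generically simple torsion-free $\cH$-module on the sheet corresponds to a vector bundle on a component of $\wt\CC$. Its completion at either special point is a single module $\C[[t]]\otimes\rho$.

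Hence all the sides of a sheet at its special points have the same $\dim\rho$. Sheets that share a simple module at a node give the same number. Since $\Coh\CC$ is indecomposable and the trivial representation occurs, this number is always $1$. So the stabilizers at the special points are abelian, and the other stabilizers are isomorphic to subgroups of these.
\end{proof}

\subsection{The diagram of a ring}\label{ring-sec}

Consider a ring with abelian stabilizers whose special points all lie over nodes. Let $G_j$ be the character group of the stabilizer at the $j$-th node. Let $u_j$ and $-v_j$ be the characters of the coordinates on the preceding and the following branch. The sheets over the component between nodes $j$ and $j+1$ correspond to the characters of its generic stabilizer. This gives an isomorphism
\begin{equation}\label{glue-eq}
G_j/\langle v_j\rangle\simeq G_{j+1}/\langle u_{j+1}\rangle.
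\end{equation}

Conversely, all such data $(G_j;u_j,v_j)$ and \eqref{glue-eq} come from a ring. Indeed, the two punctured branches to be identified are gerbes over $\mathbb G_m$ with the same finite abelian band, and such gerbes are trivial.

The associated order is toric. Suppose its curve $X$ is connected, as happens when at each node $u_j$ or $v_j$ generates $G_j$. By Lemma \ref{toric-lem} and Proposition \ref{match-prop}, the ring is then mirror to $\Sigma_D$ for the following diagram. The edges are the elements of the groups $G_j$. The top ends are the cosets of the subgroups $\langle u_j\rangle$, and the bottom ends are the cosets of the subgroups $\langle v_j\rangle$, read from left to right with steps $u_j$ and $v_j$ respectively. The cylinders are given by \eqref{glue-eq}.

In particular, the line field is orientable. If $u_j-v_j$ has order $\delta_j$, the $j$-th node contributes $|G_j|/\delta_j$ boundary components with $w=-2\delta_j$.

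\begin{prop}\label{ring-prop}
Suppose $G_j=\Z/d_j$ with $d_j$ odd, and that $u_j$, $v_j$ and $u_j-v_j$ are units, for $j=1,\dots,n$. Then
\[ (-1)^{\Arf(\eta)}=-\prod_{j=1}^n\Jac{2u_jv_j}{d_j}. \]
\end{prop}

\begin{proof}
The diagram is obtained from the disjoint union of the $D(d_j;u_j,v_j)$ by $n-1$ exchanges of top ends. Apply Lemmas \ref{exchange-lem} and \ref{Jacobi-lem}.
\end{proof}

\subsection{Proof of Theorem B(ii)}

Suppose that $\WW\simeq D^b(\Coh\CC)$ and $\Lambda=\emptyset$. Since $\CC$ is proper, the spaces $\Hom^0$ are finite-dimensional, so no $w_i$ vanishes. Hence the diagram has neither empty ends nor free sides. By \eqref{rad-eq}, $\CC$ has positive dimension, so part (i) applies.

All ends lie over nodes, and the two ends of a cylinder lie over the two special points of one component. So $\CC$ is a ring. By Section \ref{ring-sec}, $\eta$ is orientable and $w_i=-2d_i<0$. If $g=1$ then all $d_i=1$, and $\wt A(\eta)=0$ by Theorem A.

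Now let $g\ge2$. Assume that the $d_i$ are odd and pairwise coprime, and that each is a square or three times a square. We must show that $\Arf(\eta)=1$.

At a node with $\delta_j=1$ we have $u_j=v_j$. Filling in its boundary components merges the adjacent cylinders and does not change the Arf invariant. So we may discard these nodes, composing the isomorphisms \eqref{glue-eq}. By coprimality, each remaining node contributes a single boundary component. Hence $G_j$ is cyclic of order $\delta_j$, generated by $u_j-v_j$. It follows that the orders of $G_j/\langle u_j\rangle$ and $G_j/\langle v_j\rangle$ are coprime divisors of $\delta_j$.

The groups \eqref{glue-eq} are now trivial. If several nodes remain, this is because the $\delta_j$ are coprime. If one node remains, it is because the two orders are both equal and coprime. So Proposition \ref{ring-prop} applies. The factor belonging to a square is $1$. The factor belonging to three times a square is $\Jac{2u_jv_j}3$, which is also $1$, since $u_j$ and $v_j$ are distinct units modulo $3$. Thus $\Arf(\eta)=1$.

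\medskip
Conversely, assume the conditions of the theorem. We have $\sum(d_i-1)=2g-2$, so the even $d_i$ can be grouped in pairs. Take a node $(\Z/d;2,1)$ for each odd $d$ in the list, and consecutive nodes $(\Z/d;1,2)$ and $(\Z/d';2,1)$ for each even pair $(d,d')$. The groups \eqref{glue-eq} are $\Z/2$ within each pair and trivial elsewhere.

The resulting ring is mirror to a surface with an orientable line field and the given $w_i$. This finishes the proof if $g=1$ or if some $d_i$ is even. If all $d_i$ are odd, the ring has $\Arf=1$ by Proposition \ref{ring-prop}. It remains to obtain $\Arf=0$ in the two situations that the theorem allows.

First, suppose a prime $p\ge5$ divides some $d_i$ to an odd power. Choose $v$ congruent modulo $p$ to a quadratic non-residue other than $2$, and congruent to $1$ modulo the prime-to-$p$ part of $d_i$. This is possible because there are at least two non-residues. Replacing the $i$-th node by $(\Z/d_i;2,v)$ changes the sign in Proposition \ref{ring-prop}.

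Second, suppose a prime $p$ divides both $d_i$ and $d_{i'}$, where $i\ne i'$. Make these two nodes consecutive. Modulo the $p$-parts of $d_i$ and $d_{i'}$ take $(u,v)=(1,p)$ and $(p,1)$ respectively, and keep $(2,1)$ modulo the prime-to-$p$ parts. There are then $p$ cylinders between the two nodes, and \eqref{glue-eq} can be any automorphism of $\Z/p$. Multiplication by a primitive root is a $(p-1)$-cycle, hence an odd permutation. By Lemma \ref{exchange-lem}, both Arf invariants occur.

Finally, by (B3) the perfect complexes on $\CC$ are the objects $E$ for which $\Hom^*(E,F)$ is finite-dimensional for all $F$. Closed curves have this property by (A4). Arcs do not, since there are no stops. \qed

\begin{example}
The irreducible ring $R(r;k)$ of \cite{LP} has data $(\Z/r;k,-1)$. Suppose that $r>1$ and that $k$ and $k+1$ are units, so that $r$ is odd. Its mirror is the once-punctured surface of genus $(r+1)/2$ with $(-1)^{\Arf}=-\Jac{-2k}r$. By Propositions \ref{diagram-prop} and \ref{match-prop}, the ring has no other graded surface as a mirror. Hence two such rings $R(r;k)$ and $R(r;k')$ are derived equivalent if and only if $\Jac kr=\Jac{k'}r$.
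\end{example}

\end{document}
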